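\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\opt}{r^{*}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Restorable Tiebreaking for Any Number of Edge Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{restoration lemma} of Afek, Bremler-Barr, Kaplan, Cohen, and Merritt [Dist.\ Comp.\ '02] says that when $f$ edges of an undirected unweighted graph fail, each new shortest path splits into $f+1$ old ones. Bodwin and Parter [PODC '21] showed that for $f=1$ the two old paths can be drawn from a table that holds just one path per ordered vertex pair. For larger $f$, the best bound for such a table was $2f+1$ paths.

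We prove that a single table achieves the optimal bound of $f+1$ paths, for all $f$ at once. We also determine how far the number of paths drops when each path may itself avoid some faults. With $q$ paths, the necessary and sufficient number of faults per path is $2f/(\lfloor q/2\rfloor+1)-O(1)$ for every $q\ge 2$ except $q=3$, where it is $f-\Theta(\sqrt f)$. The upper bounds in this trade-off hold for every tiebreaking scheme. They close the constant-factor gap left by Bodwin and Wang [SODA '25], which was open even without tiebreaking.
\end{abstract}

\tableofcontents

\section{Introduction}

We continue the study of \emph{shortest path restoration}, begun by Afek, Bremler-Barr, Kaplan, Cohen, and Merritt \cite{ABKCM02}. A network $G$ stores its shortest paths in a table. When a set $F$ of edges fails, it needs \emph{replacement paths}, meaning shortest paths of $G\setminus F$, and it would like to assemble them from a few of the paths it has already stored. The following theorem suggests that this should be possible. Graphs are simple, undirected, and unweighted unless we say otherwise.

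\begin{theorem}[Restoration Lemma \cite{ABKCM02}]\label{thm:afek}
If $|F|=f$, then every shortest path in $G\setminus F$ is a concatenation of at most $f+1$ shortest paths of $G$.
\end{theorem}

The difficulty is that a table keeps only one of the many shortest paths that may join two vertices. Theorem~\ref{thm:afek} supplies a surviving shortest path for each of its $f+1$ pieces, but the stored path with the same endpoints may run through $F$. Afek et al.\ asked whether ties can be broken so that this does not happen. Bodwin and Parter answered the question for one fault.

\begin{theorem}[\cite{BP21}]\label{thm:bp}
Every graph $G$ has a choice of one shortest path $\pi(s,t)$ per ordered vertex pair with the following property. Whenever $s,t$ remain connected after an edge $e$ fails, some shortest $s\leadsto t$ path in $G\setminus\{e\}$ consists of a path $\pi(s,x)$ followed by the reverse of $\pi(t,x)$.
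\end{theorem}

For $f$ faults, their theorem still gives two paths, but each is selected in a graph from which $f-1$ of the faults have already been removed. It therefore calls for a separate table for every such fault set. With only the fault-free table, the best bound we know of comes from the weighted restoration lemma of \cite{ABKCM02}, applied after perturbing the edge lengths. It gives $f+1$ stored paths separated by $f$ single edges, so $2f+1$ pieces in all. This is the form used in recent work such as \cite{HLRS26}. One can absorb the extra edges by storing a larger base set of $O(mn)$ paths, where $n$ and $m$ count the vertices and edges \cite{ABKCM02}.

Our main result is that neither the extra pieces nor the larger base set is needed.

\begin{theorem}[Main Result]\label{thm:main}
Every graph $G$ has a choice of one shortest path $\pi(s,t)$ per ordered vertex pair with the following property. For \textbf{every} $f$, every set $F$ of $f$ edges, and all $s,t$ connected in $G\setminus F$, there are vertices $s=x_0,x_1,\dots,x_{f+1}=t$ such that the concatenation of the $f+1$ paths
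\[
\pi(x_0,x_1),\quad \text{the reverse of }\pi(x_2,x_1),\quad \pi(x_2,x_3),\quad \text{the reverse of }\pi(x_4,x_3),\quad\dots
\]
is a shortest $s\leadsto t$ path in $G\setminus F$. The selected paths are consistent, and they can be computed deterministically in polynomial time.
\end{theorem}

Consecutive vertices $x_j$ may coincide. The case $f=1$ is Theorem~\ref{thm:bp}. The count $f+1$ is best possible for every $f$, even with all shortest paths available, and no choice of paths avoids the reversals in general (Appendix~\ref{app:impossible}).

The tiebreaking method is that of Bodwin and Parter, who perturb the edge lengths antisymmetrically. What is new is its analysis under many faults. We start from the parity argument that Afek et al.\ use for Theorem~\ref{thm:afek}. In the presence of ties, that argument ends in an equality and gives no contradiction. We show that the equality case is rigid: it forces a linear relation with alternating signs among the selected paths, and antisymmetry rules out such a relation.

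\subsection{Applications and Trade-offs}

\paragraph{Routing by concatenation.}
Bodwin and Parter propose to handle a fault with two routing tables, one for $\pi$ and one for its reverse. By Theorem~\ref{thm:main}, the same two tables handle any number $f$ of faults, with a route that switches between them at most $f$ times.

\paragraph{Fewer paths, each avoiding some faults.}
Theorem~\ref{thm:main} uses many paths that avoid no faults, while the multi-fault theorem of \cite{BP21} uses two paths that avoid almost all of them. The following quantity measures the range in between, with tiebreaking ignored.

\begin{definition}\label{def:opt}
Let $\opt(f,q)$ be the least integer $r\ge0$ with the following property. For every graph $G$, every set $F$ of at most $f$ edges, and all $s,t$ connected in $G\setminus F$, some shortest $s\leadsto t$ path in $G\setminus F$ is a concatenation of at most $q$ paths, each of which is a shortest path in a graph obtained by deleting at most $r$ edges of $G$.
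\end{definition}

Theorem~\ref{thm:afek} gives $\opt(f,q)\le f-q+1$ for $q\le f+1$. Bodwin and Wang \cite{BW25} showed that the true trade-off is multiplicative: $8k+1$ paths suffice with $f/k$ faults each, while $2k$ paths do not suffice with $\floor{f/k}-2$ faults each. In particular, $\opt(f,2)=f-1$. We remove the factor of four between their bounds.

\begin{theorem}\label{thm:tradeoff}
For all $f\ge1$ and $q\ge 2$, writing $N=\floor{q/2}+1$, we have
\begin{align*}
2\floor{f/N}-2\ &\le\ \opt(f,q)\ \le\ \floor{2f/N} &&\text{if $q$ is even,}\\
2f/N-80\ &\le\ \opt(f,q)\ \le\ \floor{2f/N} &&\text{if $q\ge5$ is odd,}\\
f-5\sqrt f\ &\le\ \opt(f,q)\ \le\ f-\lfloor\sqrt f\rfloor+2 &&\text{if $q=3$.}
\end{align*}
Moreover, the upper bounds are attained by the selected paths of \textbf{every} replacement path tiebreaking scheme.
\end{theorem}

For even $q$ the two bounds differ by at most $3$. In the parametrization of \cite{BW25}, the theorem says that $4k-2$ paths suffice with $f/k$ faults each, and that $4k-3$ paths do not when $k\ge2$ and $f>80k(2k-1)$. We do not determine the additive constants in Theorem~\ref{thm:tradeoff}, or the coefficient of $\sqrt f$ for $q=3$.

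\paragraph{Deterministic weights with few bits.}
Bodwin and Parter ask whether tiebreaking weights of $O(\log n)$ bits can be found deterministically, and note that this is open even without faults. Section~\ref{sec:bits} gives a short polynomial-time construction. Theorem~\ref{thm:main} needs ties to be broken only in $G$ itself, so these weights serve for every $f$.

\subsection{Other Graph Settings}

Theorem~\ref{thm:afek} is known to fail in weighted graphs and in directed graphs \cite{ABKCM02}, so Theorem~\ref{thm:main} does not extend to either. Bodwin and Parter suggest looking for an analogue of Theorem~\ref{thm:bp} in unweighted DAGs. Any such analogue must allow a third piece. Take a directed path $v_0\to\dots\to v_7$ and two further vertices $u,w$, and add the arcs
\[
v_0\to u,\qquad v_3\to u,\qquad u\to w,\qquad w\to v_4,\qquad w\to v_7 .
\]
When $u\to w$ fails, the long path is the only route from $v_0$ to $v_7$. If we split it in two, then one part contains the subpath from $v_0$ to $v_4$ or the subpath from $v_3$ to $v_7$. Each of these has length $4$, although its endpoints were originally at distance $3$.

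\section{Replacement Path Tiebreaking Schemes}\label{sec:prelim}

We use the framework of \cite{BP21}. Paths are directed from their first vertex to their last, and $|Q|$ is the number of edges of $Q$.

\begin{definition}[Tiebreaking Schemes]
A \emph{tiebreaking scheme} $\pi$ for $G$ selects a shortest $s\leadsto t$ path $\pi(s,t)$ for each ordered pair of connected vertices. It is \emph{consistent} if every subpath of a selected path is selected. A \emph{replacement path tiebreaking scheme (RPTS)} gives a tiebreaking scheme $\pi(\cdot,\cdot\mid F)$ for $G\setminus F$, for each fault set $F$ up to a given size.
\end{definition}

To describe alternating concatenations, we write
\[
\pi_j(u,v):=\begin{cases}\pi(u,v)&\text{if $j$ is odd,}\\ \text{the reverse of }\pi(v,u)&\text{if $j$ is even.}\end{cases}
\]
In both cases $\pi_j(u,v)$ runs from $u$ to $v$.

\begin{definition}[Full Restorability]
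A tiebreaking scheme $\pi$ for $G$ is \emph{fully restorable} if the following holds for every edge set $F$ and every shortest $s\leadsto t$ path $P$ in $G\setminus F$. With $f=|F|$, there are vertices $s=x_0,x_1,\dots,x_{f+1}=t$, in this order along $P$ and possibly repeated, such that
\[
\pi_1(x_0,x_1)\circ\pi_2(x_1,x_2)\circ\dots\circ\pi_{f+1}(x_f,x_{f+1})
\]
is a shortest $s\leadsto t$ path in $G\setminus F$. This path need not equal $P$.
\end{definition}

In all of our upper bound proofs, we fix $F$, put $H:=G\setminus F$, and fix a shortest path $P=(v_0,\dots,v_L)$ in $H$ from $s=v_0$ to $t=v_L$. Intervals are sets of integers, and the interval $[a,b]$ stands for the subpath of $P$ from $v_a$ to $v_b$. We will use the following observation repeatedly:
\begin{equation}\label{eq:swap}
\text{if $F'\subseteq F$, then a shortest $v_a\leadsto v_b$ path in $G\setminus F'$ that avoids $F$ has length $b-a$.}
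\end{equation}
Indeed, such a path is also shortest in $H$. It can therefore take the place of $[a,b]$ in $P$.

As in \cite{ABKCM02,BW25}, we cut $P$ greedily.

\begin{lemma}\label{lem:greedy}
For each $j\in\{1,\dots,q\}$, suppose that some intervals $[a,b]\subseteq[0,L]$ are declared \emph{$j$-good}, including all those with $b-a\le1$. Then one of the following holds.
\begin{enumerate}
\item There are $0=a_0\le a_1\le\dots\le a_q=L$ such that each $[a_{j-1},a_j]$ is $j$-good.
\item There are $0=a_0<a_1<\dots<a_q<L$ such that no $I_j:=[a_{j-1},a_j+1]$ is $j$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_j$ be the largest $b$ for which $[a_{j-1},b]$ is $j$-good. If $a_q=L$, the first case holds. Otherwise every $a_j$ is less than $L$. Then $a_j>a_{j-1}$ because single edges are good, and $I_j$ is not $j$-good by maximality.
\end{proof}

In the second case, write $\ell_j:=a_j+1-a_{j-1}\ge2$ for the length of $I_j$. The subpaths $I_j$ and $I_{j+1}$ share exactly the edge $g_j:=(v_{a_j},v_{a_j+1})$, and no other two of these subpaths share an edge.

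\section{Fully Restorable Tiebreaking}

\subsection{Antisymmetric Weight Functions and Full Restorability}

A function $\omega$ on the oriented edges of $G$ is \emph{antisymmetric} if $\omega(u,v)=-\omega(v,u)$ for every edge. We write $\omega(Q)$ for its sum along a path $Q$.

\begin{definition}[Isolating Weight Function]
An antisymmetric function $\omega$ is \emph{isolating} for $G$ if, for each ordered pair $s,t$ of connected vertices, exactly one shortest $s\leadsto t$ path minimizes $\omega$. The scheme \emph{generated} by $\omega$ selects this path as $\pi(s,t)$.
\end{definition}

After scaling, these are the antisymmetric tiebreaking weight functions of \cite{BP21} for zero faults. The generated scheme is consistent, since a subpath of a minimizer is a minimizer. Reversing a path negates its weight. Hence, among the shortest $u\leadsto v$ paths,
\begin{equation}\label{eq:extreme}
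\text{$\pi_j(u,v)$ is the unique minimizer of $\omega$ for odd $j$, and the unique maximizer for even $j$.}
\end{equation}

\begin{theorem}\label{thm:full}
Every tiebreaking scheme generated by an isolating antisymmetric weight function is fully restorable.
\end{theorem}

\begin{proof}
Let $f=|F|$. Call $[a,b]$ \emph{$j$-good} if $\pi_j(v_a,v_b)$ avoids $F$. Intervals of length at most $1$ are $j$-good, because an edge is the only shortest path between its ends. Apply Lemma~\ref{lem:greedy} with $q=f+1$. In its first case we are done by \eqref{eq:swap}, with $x_j=v_{a_j}$.

So assume the second case. For $1\le j\le f+1$, the path
\[
Q_j:=\pi_j(v_{a_{j-1}},v_{a_j+1})
\]
contains a fault, and $|Q_j|\le\ell_j$. The diagram shows the arrangement for $f=2$.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw (0,0)--(12,0);
\draw[line width=2.5pt] (3.5,0)--(4.5,0);
\draw[line width=2.5pt] (7.5,0)--(8.5,0);
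\draw[blue,thick] (0,0) to[bend left=50] node[above]{$Q_1$ minimizes $\omega$} (4.5,0);
\draw[blue,thick] (3.5,0) to[bend right=50] node[below]{$Q_2$ maximizes $\omega$} (8.5,0);
\draw[blue,thick] (7.5,0) to[bend left=50] node[above]{$Q_3$ minimizes $\omega$} (12,0);
\foreach \x in {0,3.5,4.5,7.5,8.5,12} {\fill (\x,0) circle (0.1);}
\node[below] at (0,-0.1) {$s$};
\node[above] at (6,0) {$P$};
\node[above] at (3.6,0.05) {$g_1$};
\node[above] at (8.4,0.05) {$g_2$};
\end{tikzpicture}
\end{center}

\paragraph{Step 1: Cancelling the faults modulo two.}
View the sets $Q_j\cap F$ as $f+1$ nonzero vectors in $\mathbb F_2^F$. Let $J$ index a minimal linearly dependent subfamily, and let $k:=|J|\ge2$. These $k$ vectors sum to zero and have rank $k-1$. Let $F_J$ be the set of faults that lie on some $Q_j$ with $j\in J$. Then $|F_J|\ge k-1$, and each fault in $F_J$ lies on an even number of these paths, hence on at least two.

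Let $c\le k-1$ be the number of indices $j$ with $j,j+1\in J$. Let $T_0$ be the set of edges of $P$ that lie in either zero or two of the subpaths $I_j$, $j\in J$. Thus
\[
|T_0|=L-\sum_{j\in J}\ell_j+2c .
\]
Let $T$ be the multiset union of $T_0$ and the edge sets $Q_j\setminus F$ for $j\in J$. All edges of $T$ are in $H$. Since the faults cancel, $T$ is congruent modulo two to $P+\sum_{j\in J}(I_j+Q_j)$. The paths $I_j$ and $Q_j$ have the same ends, so $s$ and $t$ are the only vertices of odd degree in $T$. Therefore $T$ contains an $s\leadsto t$ path $P'$, and
\begin{equation}\label{eq:count}
L\ \le\ |P'|\ \le\ |T|\ \le\ \Big(L-\sum_{j\in J}\ell_j+2c\Big)+\Big(\sum_{j\in J}|Q_j|-2|F_J|\Big)\ \le\ L+2c-2|F_J|\ \le\ L .
\end{equation}

\paragraph{Step 2: The equality case.}
Every inequality in \eqref{eq:count} is an equality. This has three consequences.
\begin{enumerate}
\item[(a)] $c=|F_J|=k-1$. In particular, $J$ consists of consecutive integers.
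\item[(b)] $|Q_j|=\ell_j$ for all $j\in J$.
\item[(c)] $T$ is exactly the edge set of $P'$, with no edge repeated, and $P'$ is a shortest $s\leadsto t$ path in $H$.
\end{enumerate}
If $j,j+1\in J$, then $g_j\in T_0$. By (c), the edge $g_j$ lies on $P'$, and it lies on no $Q_i$ with $i\in J$.

For $j\in J$, both ends of $I_j$ lie on $P'$. To see this, note that such an end is either $s$, or $t$, or a vertex of an edge shared by two subpaths indexed by $J$, or a vertex of an edge of $P$ that lies in none of them. Edges of the last two kinds belong to $T_0$.

Since $P'$ is shortest in $H$, any vertex $v_a$ on it occurs at position $a$, just as on $P$. Let $P'_j$ be the subpath of $P'$ from $v_{a_{j-1}}$ to $v_{a_j+1}$. It has length $\ell_j$, so by (b) it is a shortest path of $G$ with the same ends as $Q_j$. It differs from $Q_j$ because it avoids $F$. Now \eqref{eq:extreme} gives
\begin{equation}\label{eq:sign}
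(-1)^j\big(\omega(Q_j)-\omega(P'_j)\big)>0\qquad\text{for all }j\in J .
\end{equation}

\paragraph{Step 3: Cancelling the faults over the reals.}
Fix a reference orientation of the edges of $G$ that agrees with $P'$. For a path $Q$, let $\chi(Q)\in\rr^E$ have entry $+1$ on edges that $Q$ traverses forwards, $-1$ on edges that it traverses backwards, and $0$ elsewhere. For $j\in J$, the vector
\[
Z_j:=\chi(Q_j)-\chi(P'_j)
\]
is a circulation, and by (c) it is supported on $E(P')\cup F_J$. We have $k$ such vectors and only $k-1$ faults in $F_J$. So there are reals $\lambda_j$, not all zero, for which $\sum_{j\in J}\lambda_jZ_j$ vanishes on $F_J$. This sum is a circulation supported on the path $P'$, and hence
\begin{equation}\label{eq:relation}
\sum_{j\in J}\lambda_jZ_j=0 .
\end{equation}

Suppose $j,j+1\in J$, and consider the coordinate $g_j$ of \eqref{eq:relation}. This edge lies on no $Q_i$ with $i\in J$, and it lies on $P'_i$ exactly for $i\in\{j,j+1\}$. Thus $\lambda_j+\lambda_{j+1}=0$. As $J$ is consecutive, we may rescale so that $\lambda_j=(-1)^j$ for all $j\in J$.

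Finally, antisymmetry means that $\omega(Q)$ is a linear function of $\chi(Q)$. Applying this function to \eqref{eq:relation} yields
\[
\sum_{j\in J}(-1)^j\big(\omega(Q_j)-\omega(P'_j)\big)=0,
\]
which contradicts \eqref{eq:sign}.
\end{proof}

Applying the theorem in $G\setminus F'$ gives the following. When $|F\setminus F'|=1$, it is the $f$-restorability theorem of \cite{BP21}.

\begin{corollary}
Let $F'\subseteq F$, let $\omega$ be isolating for $G\setminus F'$, and let $\pi(\cdot,\cdot\mid F')$ be the scheme it generates there. Any two vertices connected in $G\setminus F$ are joined by a shortest path of $G\setminus F$ that is an alternating concatenation of $|F\setminus F'|+1$ paths selected by $\pi(\cdot,\cdot\mid F')$.
\end{corollary}

\subsection{Bit Complexity and Determinism}\label{sec:bits}

Bodwin and Parter obtain isolating weights in two ways: with $O(\log n)$ bits per edge at random, using the isolation lemma \cite{MVV87}, and with $O(m)$ bits per edge deterministically. Deterministic weights with $O(\log^2n)$ bits appear in work on space-bounded computation \cite{KT16}. If we ask only for polynomial time, it is enough to fix the weights one edge at a time. The argument is elementary and may be folklore.

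\begin{theorem}\label{thm:det}
Given $G$ and an integer $d\ge0$, one can deterministically compute, in time $n^{O(d+1)}$, an antisymmetric integer function $\omega$ with $|\omega|\le n^2(m+1)^d$ that is isolating for $G\setminus F$ whenever $|F|\le d$. In particular, for $d=0$ the weights have $O(\log n)$ bits.
\end{theorem}
\begin{proof}
Number the edges $e_1,\dots,e_m$. For vertices $x,y$ and $|F|\le d$, let $\Pi_i(x,y,F)$ be the set of those shortest $x\leadsto y$ paths of $G\setminus F$ whose edges all belong to $\{e_1,\dots,e_i\}$. We choose the weights in order, maintaining that every nonempty $\Pi_i(x,y,F)$ has a unique minimizer of $\omega$, whose weight we store. This is trivial for $i=0$, and for $i=m$ it is the claim.

Consider step $i$, and a triple $(x,y,F)$ for which some path of $\Pi_i(x,y,F)$ uses $e_i$. All such paths traverse $e_i$ in the same direction, say from $u$ to $v$, since they move away from $x$ in $G\setminus F$. They are exactly the concatenations of a path in $\Pi_{i-1}(x,u,F)$, the edge $(u,v)$, and a path in $\Pi_{i-1}(v,y,F)$. So they have a unique minimizer, whose weight is $\omega(u,v)$ plus a known number. The other paths of $\Pi_i(x,y,F)$ form $\Pi_{i-1}(x,y,F)$, which is empty or has a unique minimizer of known weight. At most one value for the weight of $e_i$ makes these two minimizers tie.

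There are at most $n^2(m+1)^d$ triples. Hence, for a fixed orientation of $e_i$, some weight in $\{0,\dots,n^2(m+1)^d\}$ creates no tie. Once the distances in each $G\setminus F$ are known, a step takes $O(1)$ arithmetic operations per triple.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:full} and the case $d=0$ of Theorem~\ref{thm:det}.

\section{Trading Paths for Faults}\label{sec:tradeoff}

We now prove the upper bounds of Theorem~\ref{thm:tradeoff}. The lower bounds are in Appendix~\ref{app:lower}. Both upper bounds are nondecreasing in $f$, so we assume $|F|=f$.

Call an interval $[a,b]$ \emph{$r$-safe} if there is a set $F'\subseteq F$ with $|F'|\le r$ such that \emph{every} shortest $v_a\leadsto v_b$ path in $G\setminus F'$ avoids $F$. Intervals of length at most $1$ are $0$-safe. Suppose that $P$ splits into $q$ intervals that are $r$-safe. Then for any RPTS $\pi$, observation \eqref{eq:swap} shows that the corresponding paths $\pi(v_a,v_b\mid F')$ concatenate to a shortest $s\leadsto t$ path in $H$. So it is enough to find such a splitting.

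\subsection{Windows}

We project the graph onto $P$ in the standard way. The \emph{level} of a vertex $u$ is
\[
h(u):=\min\{\dist_H(s,u),L\}.
\]
Then $h(v_a)=a$, and $h$ changes by at most $1$ along each edge of $H$. For integers $a\le c\le b$, define the \emph{window}
\[
W(a,c,b):=(2a-c,\ 2b-c)\setminus\{c\}.
\]
It consists of the integers at distance less than $c-a$ from $a$, together with those at distance less than $b-c$ from $b$. A fault \emph{meets} a window if the level of at least one of its endpoints lies in the window.

\begin{lemma}\label{lem:window}
If $[a,b]$ is not $r$-safe, then for every $c\in[a,b]$ at least $r+1$ faults meet $W(a,c,b)$.
\end{lemma}
\begin{proof}
Let $F'$ be the set of faults that meet the window. Consider a $v_a\leadsto v_b$ path in $G\setminus F'$ that uses a fault. Its part before the first fault lies in $H$ and ends at a level outside the window, so this part has length at least $c-a$. Likewise, its part after the last fault has length at least $b-c$. The whole path has length at least $b-a+1$, and so it is not shortest. Thus $[a,b]$ is $|F'|$-safe, which forces $|F'|>r$.
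\end{proof}

\subsection{The General Upper Bound}

The next theorem gives the bound $\floor{2f/N}$ for $q=2k$, and hence also for $q=2k+1$. Like the argument of \cite{BW25}, it compares the lengths of neighboring subpaths. We use the comparison to find $k+1$ disjoint windows.

\begin{theorem}\label{thm:even}
For every $k\ge1$, the path $P$ splits into $2k$ intervals that are $\floor{2f/(k+1)}$-safe.
\end{theorem}
\begin{proof}
Let $r=\floor{2f/(k+1)}$ and $R=r+1$. If the theorem fails, then Lemma~\ref{lem:greedy} gives intervals $I_1,\dots,I_{2k}$, none of which is $r$-safe. For a set $X$ of integers, let $\mu(X)$ count the pairs $(e,u)$ such that $e\in F$, $u$ is an endpoint of $e$, and $h(u)\in X$. Then $\mu(\mathbb Z)=2f$. By Lemma~\ref{lem:window}, every window of every $I_j$ has $\mu$-value at least $R$.

Define
\[
S(y):=(-\infty,y],\qquad S'(y):=(-\infty,y-1]\cup\{y+1\}.
\]
We claim that for $1\le i\le k$,
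\begin{equation}\label{eq:induct}
\mu(S(a_{2i-1}))\ge iR\qquad\text{and}\qquad\mu(S'(a_{2i-1}))\ge iR .
\end{equation}
For $i=1$, the windows $W(0,a_1+1,a_1+1)$ and $W(0,a_1,a_1+1)$ of $I_1$ are contained in $S(a_1)$ and $S'(a_1)$ respectively.

Assume \eqref{eq:induct} for some $i<k$. Put $y=a_{2i-1}$, $z=a_{2i+1}+1$, $\ell=\ell_{2i}$, and $\ell'=\ell_{2i+1}$. Then
\[
I_{2i}=[y,y+\ell],\qquad I_{2i+1}=[z-\ell',z],\qquad z-y=\ell+\ell'-1\ge3 .
\]
We must show that $S(z-1)$ and $S'(z-1)$ both have $\mu$-value at least $(i+1)R$. We use one window of $I_{2i}$ and two windows of $I_{2i+1}$:
\begin{align*}
A&:=W(y,y+1,y+\ell)=\{y\}\cup[y+2,\ y+2\ell-2],\\
B&:=W(z-\ell',z,z)=[z-2\ell'+1,\ z-1],\\
C&:=W(z-\ell',z-1,z)=[z-2\ell'+2,\ z-2]\cup\{z\}.
\end{align*}
\begin{itemize}
\item If $\ell\le\ell'$, then $S(z-1)$ contains the disjoint sets $S'(y)$ and $A$. If $\ell>\ell'$, then it contains the disjoint sets $S(y)$ and $B$.
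\item If $\ell<\ell'$, then $S'(z-1)$ contains the disjoint sets $S'(y)$ and $A$. If $\ell\ge\ell'$, then it contains the disjoint sets $S(y)$ and $C$.
\end{itemize}
In each case the two sets contribute at least $iR+R$. This proves \eqref{eq:induct}.

The window of $I_{2k}$ with $c=a_{2k-1}$ is disjoint from $S(a_{2k-1})$. Therefore $2f\ge(k+1)R$, contrary to the choice of $R$.
\end{proof}

\subsection{Three Paths}

For $q=3$, Theorem~\ref{thm:even} gives only $f$ faults per path. We can save about $\sqrt f$ by using the Erd\H{o}s--Szekeres theorem \cite{ES35}: every sequence of more than $(\delta-1)^2$ reals has a nondecreasing or nonincreasing subsequence of length $\delta$.

\begin{theorem}\label{thm:three}
The path $P$ splits into three intervals that are $(f-\lfloor\sqrt f\rfloor+2)$-safe.
\end{theorem}
\begin{proof}
Let $\delta=\lfloor\sqrt f\rfloor-2$ and $r=f-\delta$. Every interval is $f$-safe, so we may assume $\delta\ge1$. If the theorem fails, then Lemma~\ref{lem:greedy} gives intervals
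\[
I_1=[0,y+1],\qquad I_2=[y,z],\qquad I_3=[z-1,b],\qquad\text{with }z\ge y+2,
\]
none of which is $r$-safe. Consider the following six windows:
\begin{align*}
W(0,y+1,y+1)&\subseteq(-\infty,y], & W(z-1,z-1,b)&\subseteq[z,\infty),\\
W(0,y,y+1)&\subseteq(-\infty,y-1]\cup\{y+1\}, & W(z-1,z,b)&\subseteq\{z-1\}\cup[z+1,\infty),\\
W(y,z,z)&=(2y-z,z), & W(y,y,z)&=(y,2z-y).
\end{align*}
By Lemma~\ref{lem:window}, each is missed by at most $\delta-1$ faults. Since $f\ge(\delta+2)^2>(\delta-1)^2+6(\delta-1)$, more than $(\delta-1)^2$ faults meet all six.

Let $e$ be such a fault, and let $\alpha_e\le\beta_e$ be the levels of its endpoints. The first row gives $\alpha_e\le y$ and $\beta_e\ge z$. The second row then gives $\alpha_e\le y-1$ and $\beta_e\ge z+1$. The third gives $\alpha_e\ge2y-z+1$ and $\beta_e\le2z-y-1$. Adding these bounds in pairs, we get
\begin{equation}\label{eq:mid}
2(y+1)\le\alpha_e+\beta_e\le2(z-1).
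\end{equation}

Sort these faults by $\beta_e+\alpha_e$, and apply the Erd\H{o}s--Szekeres theorem to the values $\beta_e-\alpha_e$. We obtain a set $K$ of $\delta$ faults such that $(\beta_e-\beta_{e'})^2-(\alpha_e-\alpha_{e'})^2$ is nonnegative for all $e,e'\in K$, or nonpositive for all $e,e'\in K$. Put $F':=F\setminus K$, so that $|F'|=r$.

In the nonnegative case, set $\varphi(x):=x$ for $x\le y+1$, and $\varphi(\beta_e):=\alpha_e$ for $e\in K$. This function is well defined and $1$-Lipschitz on its domain. Indeed, $|\alpha_e-\alpha_{e'}|\le|\beta_e-\beta_{e'}|$ by the choice of $K$, and $|\alpha_e-x|\le\beta_e-x$ for $x\le y+1$ by \eqref{eq:mid}. Extend $\varphi$ to a $1$-Lipschitz function on $\rr$. Then $\varphi\circ h$ changes by at most $1$ along each edge of $H$, and it does not change along any edge of $K$. Hence every $v_0\leadsto v_{y+1}$ path in $G\setminus F'$ has at least $y+1$ edges of $H$, and a shortest one has no other edges. So $I_1$ is $r$-safe, a contradiction.

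In the nonpositive case, set $\varphi(x):=x$ for $x\ge z-1$, and $\varphi(\alpha_e):=\beta_e$ for $e\in K$. Now \eqref{eq:mid} gives $|\beta_e-x|\le x-\alpha_e$ for $x\ge z-1$, and the same argument shows that $I_3$ is $r$-safe.
\end{proof}

\appendix

\section{Impossibility of Fewer Paths or No Reversals}\label{app:impossible}

The count $f+1$ in Theorem~\ref{thm:afek} is well known to be tight. Take a path with $2f$ edges $(v_0,\dots,v_{2f})$, add the $f$ edges $(v_{2i-2},v_{2i})$, and let these added edges fail. Any decomposition of the remaining path into shortest paths of the original graph must cut at every $v_{2i-1}$.

It is also known that a symmetric scheme cannot restore all single faults on a $4$-cycle \cite{ABKCM02,BP21}. The next example shows that even an asymmetric scheme needs reversed paths.

\begin{theorem}
For every tiebreaking scheme $\pi$ on the $6$-cycle, there is a failing edge $(s,t)$ whose replacement path is not of the form $\pi(s,x)\circ\pi(x,t)$.
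\end{theorem}
\begin{proof}
Suppose otherwise. Number the vertices clockwise by $\mathbb Z_6$, and call $i$ \emph{clockwise} if $\pi(i,i+3)$ runs clockwise. After the edge between $i$ and $i+5$ fails, the replacement path has length $5$, so one of its two pieces has length $3$. The route from $i$ to $i+5$ shows that at least one of $i,i+2$ is clockwise. The route from $i+5$ to $i$ shows that at least one of $i+5,i+3$ is not. As this holds for all $i$, exactly one of $i,i+2$ is clockwise for every $i$. That is impossible for the three vertices $0,2,4$.
\end{proof}

\section{Lower Bounds for the Trade-off}\label{app:lower}

We prove the lower bounds of Theorem~\ref{thm:tradeoff}. As in \cite{BW25}, the examples are long paths with faulty chords. Fix $f$ and $q\ge2$, and let $N=\floor{q/2}+1$.

\paragraph{The common construction.}
We first build a multigraph $M$. Its \emph{spine} is a path from $s$ to $t$ in which every edge has multiplicity $f+1$. Along the spine lie $N$ subpaths called \emph{clusters}. Each cluster contains vertices called \emph{sites}, spaced $f+1$ apart, and it begins and ends at a site. Let $\Lambda$ be the greatest length of a cluster. Consecutive clusters are separated by a subpath of length $N(\Lambda+1)$, called a \emph{gap}.

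The other edges of $M$ are called \emph{links}. They form $N$ \emph{layers} of $\rho$ links each, where $N\rho\le f$. The links of layer $j$ join sites of cluster $j$ to sites of cluster $j+1$, with indices modulo $N$. A cluster is \emph{$d$-robust} if, after any deletion of fewer than $d$ links, some two of its sites are still joined by a path of links.

\begin{lemma}\label{lem:cluster}
If $1\le d\le2\rho$ and at least $q-N+1$ clusters are $d$-robust, then $\opt(f,q)\ge d$.
\end{lemma}
\begin{proof}
Delete any $r<d$ edges of $M$. Since $r<2\rho\le f$, consecutive spine vertices stay adjacent. We claim that no gap and no $d$-robust cluster has the length of a shortest path between its ends.

In a $d$-robust cluster, two sites are joined by a path of at most $f$ links, although they are at least $f+1$ apart along the spine. For a gap, note that at most one layer has lost all its links, because $r<2\rho$. So we can pass between the two clusters adjacent to the gap by going one way or the other around the cycle of clusters. This route uses at most $N-1$ links, and at most $\Lambda$ spine edges in each cluster. It is therefore shorter than the gap. This proves the claim.

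Let $G$ be the simple graph obtained by subdividing every edge of $M$ once, and let $F$ contain one edge from each subdivided link. Then $|F|\le f$, and every shortest $s\leadsto t$ path in $G\setminus F$ follows the spine. The $N-1$ gaps and $q-N+1$ robust clusters give $q$ edge-disjoint stretches of this path. A decomposition into at most $q$ pieces makes at most $q-1$ cuts, so some piece contains a whole stretch. Deleting $r$ edges of $G$ destroys at most $r$ edges of $M$. By the claim, that piece is not a shortest path after any deletion of $r<d$ edges.
\end{proof}

We need $N-1$ robust clusters when $q$ is even, and $N$ when $q$ is odd. In each case below, the stated bound is trivial if the resulting value of $d$ is not positive, or if $\rho=0$.

\paragraph{Even $q$.}
Let $\rho=\floor{f/N}$. Cluster $1$ has a single site, and each other cluster has $\rho$ sites. The links form $\rho$ edge-disjoint cycles of length $N$. The $p$-th cycle passes through the site of cluster $1$ and through the $p$-th site of every other cluster.

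If fewer than $2\rho-2$ links are deleted, then at least two of these cycles lose at most one link each. Both remain connected, and both contain the site of cluster $1$. Hence clusters $2,\dots,N$ are $(2\rho-2)$-robust, and
\[
\opt(f,q)\ge2\floor{f/N}-2 .
\]

\paragraph{The case $q=3$.}
Here $N=2$. Give each cluster $p=\lfloor\sqrt{f/2}\rfloor$ sites, and let each of the two layers be a complete bipartite graph, so that $\rho=p^2$.

Suppose that a deletion leaves no two sites of one cluster joined by links. Then each site of the other cluster keeps links to at most one site, so it keeps at most two links. At least $2p^2-2p$ links were therefore deleted. Both clusters are $2p(p-1)$-robust. For $f\ge8$ this gives
\[
\opt(f,3)\ge2p(p-1)\ge f-6\sqrt{f/2}\ge f-5\sqrt f,
\]
and for $f<8$ the last expression is negative.

\paragraph{Odd $q\ge5$.}
Here $N\ge3$. Let $p=\floor{f/(32N)}$, and give each cluster $p$ \emph{groups} of four sites. To form layer $j$, place the groups of clusters $j$ and $j+1$ alternately around a cycle of length $2p$. Replace each edge of this cycle by a \emph{block} of $16$ links, forming a complete bipartite graph between its two groups. Thus $\rho=32p$, and each site lies in two blocks of each layer that touches its cluster.

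We show that every cluster is $(2\rho-16)$-robust. Suppose that, after some deletion, the sites of cluster $j$ lie in distinct components of the graph of surviving links. Let $\sigma$ be the number of surviving links in layer $j$, and let $\tau$ be the number of deleted links in layer $j+1$.

Choose one site uniformly and independently from each group of clusters $j+1$ and $j+2$. The chosen sites determine a cycle $\Gamma$ in layer $j+1$, with one link from each block. Each link of that layer lies on $\Gamma$ with probability $1/16$. The number of components met by $\Gamma$ is at most one more than the number of deleted links on $\Gamma$, so its expectation is at most $1+\tau/16$.

On the other hand, let $x$ be a site of cluster $j$ with $\sigma_x$ surviving links in layer $j$. One of its two blocks contains at least $\sigma_x/2$ of them, and these lead to distinct sites of a single group. So $\Gamma$ meets the component of $x$ with probability at least $\sigma_x/8$. These components are distinct for distinct $x$. Summing over $x$ gives $\sigma/8\le1+\tau/16$, that is,
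\[
\sigma\le8+\tau/2 .
\]
By symmetry, $\sigma'\le8+\tau'/2$, where $\sigma'$ counts the surviving links in layer $j-1$ and $\tau'$ counts the deleted links in layer $j-2$.

Since $N\ge3$, layers $j+1$ and $j-2$ are different from layers $j-1$ and $j$, though they may equal each other. The total number of deleted links is therefore at least
\[
(\rho-\sigma)+(\rho-\sigma')+\frac{\tau+\tau'}2\ \ge\ 2\rho-16 .
\]
Lemma~\ref{lem:cluster} now gives $\opt(f,q)\ge64p-16\ge2f/N-80$. Together with Theorems~\ref{thm:even} and~\ref{thm:three}, this completes the proof of Theorem~\ref{thm:tradeoff}.

\end{document}
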